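\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\B}{\bm{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\title[$L^p$-regularity on general pseudoconvex domains]{$L^p$-regularity of the Bergman projection on general pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on every bounded pseudoconvex domain in $\cx^n$ with Lipschitz boundary, the Bergman projection is bounded, up to a logarithm, in the biholomorphically invariant $L^p$-norm for $\frac{2n}{n+1}<p<\frac{2n}{n-1}$. Both bounds are optimal for every such domain with $C^2$ boundary. We deduce that the complexity, which governs unweighted $L^p$-regularity on monomial polyhedra, is determined on all these domains to within $n$ by a weighted $L^2$-inequality. We also give a plurisubharmonic criterion for unweighted $L^p$-boundedness which requires no boundary regularity.
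\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}
Let $n\geq 2$, and let $\Omega\subset\cx^n$ be a bounded domain with Bergman projection $\B:L^2(\Omega)\to A^2(\Omega)$. Write $K(z)=K_\Omega(z,z)$ for the Bergman kernel on the diagonal, $\delta(z)$ for the distance from $z$ to the boundary, and $\Lambda=\log(e+1/\delta)$. For $1<p<\infty$, the \emph{invariant $L^p$-norm} is
\begin{equation}\label{eq-norm}
\norm{f}_{p,K}=\left(\int_\Omega\abs{f}^pK^{1-p/2}\,dV\right)^{1/p}.
\end{equation}
For $p=2$ this is the usual norm. If $\phi$ is a biholomorphism, the pullback $f\mapsto(f\circ\phi)\det\phi'$ intertwines the Bergman projections, and it preserves \eqref{eq-norm} for every $p$. In this norm, the range of regularity of the Bergman projection turns out to depend only on the dimension.

\begin{thm}\label{thm-main}
Let $\Omega\subset\cx^n$ be a bounded pseudoconvex domain with Lipschitz boundary.
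\begin{enumerate}
\item If
\begin{equation}\label{eq-range}
\frac{2n}{n+1}<p<\frac{2n}{n-1},
\end{equation}
then there is a $C>0$ such that for all $f\in L^2(\Omega)$,
\begin{equation}\label{eq-main}
\norm{\Lambda^{-n\abs{\frac1p-\frac12}}\,\B f}_{p,K}\leq C\norm{f}_{p,K}.
\end{equation}
\item If the boundary is of class $C^2$, and $p\in(1,\infty)$ lies outside the closure of the interval \eqref{eq-range}, then for some $\eps>0$ even the weaker estimate $\norm{\delta^\eps\B f}_{p,K}\leq C\norm{\delta^{-\eps}f}_{p,K}$ fails.
\end{enumerate}
\end{thm}

The loss in \eqref{eq-main} is smaller than the square root of a logarithm. Nothing is assumed about the Levi form beyond pseudoconvexity, so the theorem covers all smoothly bounded pseudoconvex domains of finite type, and also the worm domains.

\subsection{The complexity of a domain}\label{sec-complexity}
The unweighted problem behaves very differently. Bender, Chakrabarti, Edholm and Mainkar \cite{BCEM} proved that on a bounded \emph{monomial polyhedron}, a domain in $\cx^n$ defined by $n$ inequalities $\abs{z^b}<1$ with $b\in\mathbb{Z}^n$, the projection is bounded on $L^p$ exactly when
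\begin{equation}\label{eq-kappa}
\frac{2\kappa}{\kappa+1}<p<\frac{2\kappa}{\kappa-1}.
\end{equation}
Here $\kappa$ is an integer, the \emph{complexity}, which is computed from the exponents and may be arbitrarily large. They asked for the meaning of this number independently of the exponents, with a view to wider classes of domains. Theorem~\ref{thm-main} leads to an answer which is accurate up to the additive constant $n$.

For a bounded domain $\Omega$, let $\kappa(\Omega)\in[1,\infty]$ be the infimum of those $\kappa>1$ for which $\B:L^p(\Omega)\to L^q(\Omega)$ is bounded whenever $q<p$ and both exponents lie in the interval \eqref{eq-kappa}. Let $\sigma(\Omega)\in[0,\infty]$ be the infimum of those $\sigma>0$ for which
\begin{equation}\label{eq-sigma}
\int_\Omega\abs{\B f}^2K^{1/\sigma}\delta^{\eps}\,dV\leq C_\eps\int_\Omega\abs{f}^2K^{1/\sigma}\delta^{-\eps}\,dV\quad\text{for every }\eps>0.
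\end{equation}
Thus $\sigma(\Omega)$ belongs to the $L^2$-theory. It measures how strongly $\B$ couples the parts of the domain on which $K$ has different sizes.

By a \emph{rational polyhedron} we mean a bounded component of a set $\{\max_{1\leq j\leq m}\abs{g_j}<\abs{g_0}\}$, where $g_0,\dots,g_m$ are holomorphic polynomials. Bounded monomial polyhedra are of this form.

\begin{thm}\label{thm-complexity}
Let $\Omega\subset\cx^n$ be a bounded pseudoconvex domain with Lipschitz boundary, or a rational polyhedron. Then
\[
\sigma(\Omega)-n\leq\kappa(\Omega)\leq\sigma(\Omega)+n.
\]
In particular, there is a $p>2$ such that $\B$ maps $L^p(\Omega)$ boundedly to $L^q(\Omega)$ for all $q<p$ if and only if \eqref{eq-sigma} holds for some $\sigma<\infty$.
\end{thm}

\subsection{Domains with arbitrary boundary}
The same method gives two results in which the boundary plays no role. The first gives unweighted boundedness with no loss at all.

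\begin{thm}\label{thm-criterion}
Let $\Omega\subset\cx^n$ be a bounded pseudoconvex domain. Suppose that there are a negative plurisubharmonic function $\rho$ on $\Omega$ and constants $c_0,N>0$ such that
\begin{equation}\label{eq-df}
c_0^{-1}K^{-1/N}\leq-\rho\leq c_0K^{-1/N}.
\end{equation}
Then $\B$ is bounded in the norm $\norm{\cdot}_{p,K}$ in the range \eqref{eq-range}, and it is bounded on the unweighted space $L^p(\Omega)$ in the range \eqref{eq-kappa} with $\kappa=n+N$.
\end{thm}

Condition \eqref{eq-df} is the Diederich--Forn\ae ss property with $1/K$ in place of $\delta$. It holds with $\rho=-K^{-1/N}$ whenever $i\partial\log K\wedge\overline\partial\log K\leq N\,i\partial\overline\partial\log K$, which is the condition used by Donnelly \cite{Don} in the study of $L^2$-cohomology.

For $a>0$, let $\B^a$ be the orthogonal projection of $L^2(\Omega,\delta^a\,dV)$ onto its holomorphic subspace, and let $K^{(a)}$ be its kernel on the diagonal. The norm corresponding to \eqref{eq-norm} is given by $\norm{f}_{p,a}^p=\int_\Omega\abs{f}^p(K^{(a)})^{1-p/2}\delta^a\,dV$.

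\begin{thm}\label{thm-weighted}
Let $\Omega\subset\cx^n$ be any bounded pseudoconvex domain, and let $a>0$. For $p$ in the range \eqref{eq-range} we have
\[
\norm{\Lambda^{-1/2}\B^af}_{p,a}\leq C\norm{\Lambda^{1/2}f}_{p,a}.
\]
\end{thm}

\subsection{Ingredients in the proof of Theorem~\ref{thm-main}}
No pointwise estimate of the kernel off the diagonal is used. Let $h$ be a linear combination of $m$ kernel functions, and let $G$ be the pluricomplex Green function with poles at the corresponding $m$ points. In Section~\ref{sec-geometry} we combine two inequalities, which say roughly that
\[
\int_{\{G\geq-t\}}\abs{h}^2\,dV\lesssim t\norm{h}_2^2,\qquad\int_{\{G<-t\}}K\,dV\lesssim m\left(\frac Lt\right)^n,
\]
where $L$ is the oscillation of $\log K$ on the region considered. By H\"older's inequality, the layer $\{G\approx-t\}$ contributes a multiple of $t^{p/2-n(1-p/2)}$ to $\norm{h}_{p,K}^p$. This is the source of the exponent $\frac{2n}{n+1}$.

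The first inequality comes from Berndtsson's convexity theorem \cite{Ber}, by an argument of Berndtsson and Lempert \cite{BL}; for one pole see also \cite{Her,Blo14}. The second is proved by counting Taylor coefficients, as in Siegel's lemma. The integral of $K$ over a set is the trace of a concentration operator, and related eigenvalue counts occur in Kolmogorov's problem on widths (see \cite{BN}).

In Section~\ref{sec-projection} we write the projection of a function as the mean of random combinations of kernel functions, following Maurey's empirical method \cite{Pis}. The dependence on $m$ above is exactly what is needed to turn the estimate for $h$ into an estimate for $\B$. The theorems are deduced in Sections~\ref{sec-unbounded}--\ref{sec-conclusion}.

\subsection{Earlier work on $L^p$-regularity}
The Bergman projection is bounded on $L^p$ for $1<p<\infty$ on strongly pseudoconvex domains \cite{PS,LS}. The same holds on pseudoconvex domains of finite type which lie in $\cx^2$, are convex, or have locally diagonalizable Levi form \cite{NRSW,MS,CD}. Weighted versions are in \cite{HWW}. These results rest on kernel estimates or explicit integral formulas. Singular domains have been treated through coverings by the polydisc or the ball \cite{BCEM,CM}. On the other hand, boundedness can fail for some $p$ on smooth pseudoconvex domains \cite{BS}, and for every $p\neq2$ on singular ones \cite{EM}. The survey \cite{Zey} lists as problems the description of the $L^p$-range, and of the admissible weights, on general domains.

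For all Lipschitz pseudoconvex domains, there are the weighted $L^2$-estimates of Berndtsson and Charpentier \cite{BC}. From estimates of this kind Chen \cite{Che} obtained higher integrability of the kernel, and Thuc \cite{Thu} obtained $L^p\to L^q$ bounds with a definite gap between $p$ and $q$. That a change of density can restore boundedness was observed for exponential weights on the disc in \cite{CP}. We know of no earlier counterpart of \eqref{eq-main} for all smoothly bounded pseudoconvex domains, or even for all those of finite type.

\subsection{Two examples of Theorem~\ref{thm-complexity}}
Let $\Omega$ be a monomial polyhedron of complexity $\kappa$ in the sense of \cite{BCEM}. Then $\kappa(\Omega)\leq\kappa$ by the theorem quoted above. If $\kappa>1$, a bounded function whose projection is not in $L^{2\kappa/(\kappa-1)}$ is constructed in \cite[Section~5]{BCEM}. Therefore $\kappa(\Omega)=\kappa$, and our definition extends theirs.

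Let $\Omega$ be the unit ball, so that $\kappa(\Omega)=1$ and $K$ is comparable to $\delta^{-n-1}$. The projection of the indicator function of a smaller concentric ball is a nonzero constant. So \eqref{eq-sigma} forces $K^{1/\sigma}\delta^\eps$ to be integrable for all $\eps>0$, that is, $\sigma\geq n+1$. Hence $\sigma(\Omega)=\kappa(\Omega)+n$, and the lower bound of Theorem~\ref{thm-complexity} is attained.

\section{Notation}

\subsection{Norms and interpolation}
We write $\one_S$ for the indicator function of $S$, and identify a function with the operator of multiplication by it. If $D$ is a bounded open set, possibly disconnected, then $\B_D$ and $K_D$ are its Bergman projection and kernel. Functions on $D$ are extended by zero. The constants $c,C$ are positive and may change from line to line.

All our operators are bounded on $L^2$. Their norms with respect to $\norm{\cdot}_{p,K}$ are computed on functions in $L^2$, and are again denoted by $\norm{\cdot}_{p,K}$. Notice that $\norm{f}_{p,K}$ is the norm of $f/\sqrt K$ in $L^p(K\,dV)$. So the Riesz--Thorin theorem applies, and the norm of an operator for the exponent $p$ equals that of its $L^2$-adjoint for the conjugate exponent $p'$. We use two further standard facts.
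\begin{enumerate}
\item[(I1)] Let $1<q<p<2$ and $\frac1p-\frac12=\theta(\frac1q-\frac12)$. If $U$ is a linear contraction of $L^2(\mu)$, and $\norm{U\one_E}_{L^q(\mu)}\leq M\mu(E)^{1/q}$ for all sets $E$ of finite measure, then $U$ has norm at most $C_{p,q}M^\theta$ on $L^p(\mu)$. See \cite[Theorem~1.4.19]{Gra}.
\item[(I2)] The set of pairs $(1/p,y)$ for which a given linear operator is bounded in the norm $\norm{K^{y/2}f}_{L^p}$ is convex. See \cite{SW}.
\end{enumerate}

\subsection{Tame domains}
The two classes in Theorem~\ref{thm-complexity} will be treated together.

\begin{defn}
A bounded pseudoconvex domain $\Omega$ is \emph{tame} if $\delta^{-\eps}$ is integrable for some $\eps>0$, and there are plurisubharmonic functions $-1\leq\rho<0$ and $v_0\leq0$ on $\Omega$ and a number $N\geq 1$ such that
\begin{equation}\label{eq-tame}
c\,\delta^N\leq\abs{\rho}e^{v_0}\leq C\delta^{1/N}.
\end{equation}
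\end{defn}

By a theorem of Harrington \cite{Har}, a bounded pseudoconvex domain with Lipschitz boundary carries a plurisubharmonic $\rho$ with
\begin{equation}\label{eq-harrington}
c\,\delta^\eta\leq-\rho\leq C\delta^\eta\quad\text{for some }0<\eta<1.
\end{equation}
Such a domain is therefore tame, with $v_0=0$.

On a rational polyhedron take $\rho=\max_j\abs{g_j/g_0}-1$ and $v_0=\log\abs{g_0}-C$. Then $\abs{\rho}e^{v_0}$ is a constant multiple of $\abs{g_0}-\max_j\abs{g_j}$. This function and $\delta$ are continuous and semialgebraic on $\overline\Omega$, and both vanish exactly on the boundary. So \eqref{eq-tame} is the \L ojasiewicz inequality \cite[Corollary~2.6.7]{BCR}. Also, the nonzero real polynomial $\prod_j(\abs{g_0}^2-\abs{g_j}^2)$ is $O(\delta)$ on $\Omega$, and a small negative power of its modulus is locally integrable. Hence rational polyhedra are tame.

\section{Geometry of sublevel sets}\label{sec-geometry}

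Throughout this section $D\subset\cx^d$ is a bounded pseudoconvex open set. The goal is Proposition~\ref{prop-holder}, on which everything else depends.

\subsection{Convexity}
For a plurisubharmonic function $u\leq0$ on $D$, set
\[
D_t=\{u<-t\}\quad\text{for }t>0,\qquad D_t=D\quad\text{for }t\leq0.
\]
The next lemma is a form of Berndtsson's theorem \cite{Ber,BL}. Since we need it for nonsmooth $u$, we include the proof by the method of Guan and Zhou \cite{GZ}. It uses the sharp Ohsawa--Takegoshi theorem \cite{Blo13,GZ}: \emph{if $\mathcal D\subset\cx^d\times\{\abs{\tau-t}<r\}$ is bounded, open and pseudoconvex, then each square integrable holomorphic $f$ on the slice $\{\tau=t\}$ has a holomorphic extension $F$ to $\mathcal D$ with $\norm{F}_2^2\leq\pi r^2\norm{f}_2^2$.}

\begin{lem}\label{lem-convex}
Let $T>0$, and let $\xi$ be a complex measure with compact support in $D_T$. For $t\leq T$, let $h_t\in A^2(D_t)$ represent the functional $f\mapsto\int f\,d\xi$, and put $\Phi(t)=\norm{h_t}_2^2$. Then
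\begin{align}
\norm{h_t-h_0}_2^2&=\Phi(t)-\Phi(0)&&\text{for }0\leq t\leq T,\label{eq-pyth}\\
\Phi(t)&\leq\Phi(0)^{1-t/T}\Phi(T)^{t/T}&&\text{for }0<t<T.\label{eq-convex}
\end{align}
\end{lem}

\begin{proof}
We have $\langle h_0,h_t\rangle=\int h_0\,d\xi=\Phi(0)$, which gives \eqref{eq-pyth}. The function $\Phi$ is nondecreasing, since the sets $D_t$ decrease.

Suppose that $t\neq0$, $\Phi(t)>0$ and $t+r\leq T$. The open set
\[
\mathcal D=\{(z,\tau)\in D\times\cx:u(z)+\operatorname{Re}\tau<0,\ \abs{\tau-t}<r\}
\]
is pseudoconvex, and its slice over $\tau$ is $D_{\operatorname{Re}\tau}$ when $\operatorname{Re}\tau\neq0$. Extend $h_t/\norm{h_t}_2$ to a function $F$ on $\mathcal D$ such that $\norm{F(\cdot,\tau)}_2^2$ has mean at most $1$ over the disc. The function $\varphi(\tau)=\int F(\cdot,\tau)\,d\xi$ is holomorphic, $\abs{\varphi(t)}^2=\Phi(t)$, and $\abs{\varphi(\tau)}^2\leq\Phi(\operatorname{Re}\tau)\norm{F(\cdot,\tau)}_2^2$ for almost every $\tau$. The subharmonicity of $\log\abs{\varphi}$ and Jensen's inequality give
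\begin{equation}\label{eq-submean}
\log\Phi(t)\leq\frac1{\pi r^2}\int_{\abs{\tau-t}<r}\log\Phi(\operatorname{Re}\tau)\,dV(\tau).
\end{equation}

If $\Phi(0)=0$, then $\Phi$ vanishes on $(-\infty,T)$. Otherwise \eqref{eq-submean} would fail for $t$ slightly to the right of $\sup\{s:\Phi(s)=0\}$. If $\Phi(0)>0$, then $\log\Phi$ is bounded. Its mollifications satisfy \eqref{eq-submean}, so they are convex. Hence $\log\Phi$ agrees almost everywhere on $(-\infty,T)$ with a convex function, and by monotonicity it does so everywhere. Since $\Phi(T^-)\leq\Phi(T)$, we obtain \eqref{eq-convex}.
\end{proof}

\begin{cor}\label{cor-tails}
\begin{enumerate}
\item If $g\in L^2(D)$ vanishes outside $D_T$ and $0<t\leq T$, then
\[
\norm{\B_{D_t}g-\B_Dg}_2^2\leq\frac tT\norm{g}_2^2.
\]
\item Let $Z\subset D$ be finite, and suppose that $u(z)\leq\log\abs{z-w}+O(1)$ near each $w\in Z$. Let $t>0$. Then $K_{D_t}(w,w)\leq e^{2dt}K_D(w,w)$ for $w\in Z$, and each $h$ in the span of the functions $K_D(\cdot,w)$, $w\in Z$, satisfies
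\begin{equation}\label{eq-layer}
\int_{\{u\geq-t\}}\abs{h}^2\,dV\leq(e^{2dt}-1)\norm{h}_2^2.
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
(1) By approximation we may assume that $g$ has compact support in $D_T$. Take $\xi=\overline g\,dV$, so that $h_t=\B_{D_t}g$ and $\Phi(T)\leq\norm{g}_2^2$. By \eqref{eq-convex} and the inequality of means, $\Phi(t)-\Phi(0)\leq(t/T)\Phi(T)$. Now use \eqref{eq-pyth}.

(2) We have $h=h_0$ for a measure $\xi$ supported in $Z$. For large $T$, the set $D_T$ contains a ball of radius $ce^{-T}$ about each point of $Z$, so $\Phi(T)\leq Ce^{2dT}$. Letting $T\to\infty$ in \eqref{eq-convex} gives $\Phi(t)\leq e^{2dt}\Phi(0)$. For a point mass this is the first assertion. Since $h_t$ vanishes on $\{u\geq-t\}$, the second follows from \eqref{eq-pyth}.
\end{proof}

\subsection{A reverse H\"older inequality}
Let $H$ be a Hilbert space of holomorphic functions on $D$, such that $\norm{f}_{L^2(D)}\leq\norm{f}_H$ for $f\in H$. Assume that these functions depend only on the first $n$ coordinates, where $n\leq d$. In this subsection
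\[
K(z)=\sup\{\abs{f(z)}^2:\norm{f}_H\leq1\},
\]
and $\norm{\cdot}_{q,K}$ is formed with this $K$. The main case is $d=n$ and $H=A^2(\Omega)$, for a domain $\Omega\supset D$.

\begin{prop}\label{prop-holder}
Let $v$ be plurisubharmonic on $D$, with $Ke^v\leq1$. Let $L\geq1$, and let $S\subset D$ be a measurable set on which $Ke^v\geq e^{-L}$. If $\frac{2n}{n+1}<q<2$, then every linear combination $h$ of $m$ functions $K_D(\cdot,w)$, $w\in D$, satisfies
\[
\norm{\one_Sh}_{q,K}\leq C\,(mL^n)^{\frac1q-\frac12}\norm{h}_2,
\]
where $C$ depends only on $n,d$ and $q$.
\end{prop}

\begin{proof}
Let $Z$ be the set of points $w$ which occur in $h$. Consider the plurisubharmonic functions $u\leq0$ on $D$ such that $u(z)\leq\log\abs{z-w}+O(1)$ near each $w\in Z$, and let $G$ be their upper envelope. One such function is $\sum_{w\in Z}\log(\abs{z-w}/\operatorname{diam}D)$. If the ball of radius $r$ about $w\in Z$ lies in $D$, then each $u$ is at most $\log(\abs{z-w}/r)$ on this ball, by the maximum principle. Therefore the upper regularization of $G$ is in the family, and so is $G$ itself.

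We claim that for $0<t\leq1$,
\begin{equation}\label{eq-count}
\int_{S\cap\{G<-t\}}K\,dV\leq2m\left(\frac{2L}t\right)^n.
\end{equation}
Let $k=\lceil L/t\rceil\leq2L/t$, and let $H'\subset H$ be the closed subspace of functions vanishing to order at least $k$ at each point of $Z$. A function of $n$ variables has at most $k^n$ Taylor coefficients of order less than $k$, so $H'$ has codimension at most $mk^n$. Let $K'$ be the kernel of $H'$ on the diagonal. Then $K-K'=\sum\abs{e_\nu}^2$, where $\{e_\nu\}$ is an orthonormal basis of the orthogonal complement of $H'$. Hence
\begin{equation}\label{eq-codim}
\int_D(K-K')\,dV\leq mk^n.
\end{equation}
If $f\in H'$ has norm one, then $(\log\abs{f}^2+v)/2k$ belongs to the family defining $G$. Therefore $K'e^v\leq e^{2kG}$. On $S\cap\{G<-t\}$ this gives
\[
K'e^v\leq e^{-2L}\leq e^{-L}Ke^v,
\]
so that $K\leq2(K-K')$ there. Now \eqref{eq-count} follows from \eqref{eq-codim}.

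Let $E_0=S\cap\{G<-1\}$, and let $E_j=S\cap\{-2^{1-j}\leq G<-2^{-j}\}$ for $j\geq1$. By \eqref{eq-layer} with $u=G$, we have $\int_{E_j}\abs{h}^2\,dV\leq C2^{-j}\norm{h}_2^2$, and $h=0$ almost everywhere on $\{G=0\}$. H\"older's inequality and \eqref{eq-count} give
\begin{align*}
\int_{E_j}\abs{h}^qK^{1-q/2}\,dV&\leq\left(\int_{E_j}\abs{h}^2\,dV\right)^{q/2}\left(\int_{E_j}K\,dV\right)^{1-q/2}\\
&\leq C\,2^{-j\left(\frac{(n+1)q}2-n\right)}(mL^n)^{1-q/2}\norm{h}_2^q.
\end{align*}
The sum over $j$ converges since $q>\frac{2n}{n+1}$, and the proposition follows.
\end{proof}

\section{From kernel functions to the projection}\label{sec-projection}

\subsection{Random sampling}
In this subsection $K$ and $\omega$ are arbitrary positive continuous functions on a bounded open set $D$, and we put $\norm{f}_{(p)}^p=\int_D\abs{f}^pK^{1-p/2}\omega\,dV$. Let $P$ be the orthogonal projection of $L^2(D,\omega\,dV)$ onto its holomorphic subspace, and let $P(z,w)$ be its kernel.

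\begin{prop}\label{prop-sampling}
Let $1<q<p<2$, let $S,S'\subset D$ be measurable, and let $A,\Gamma>0$. Suppose that $P(w,w)\leq AK(w)$ on $S'$, and that for each $m$, every linear combination $h$ of $m$ functions $P(\cdot,w)$ satisfies
\[
\norm{\one_Sh}_{(q)}\leq A\,(m\Gamma)^{\frac1q-\frac12}\norm{h}_{(2)}.
\]
Then $\norm{\one_SP\one_{S'}}_{(p)}\leq C\,\Gamma^{\frac1p-\frac12}$, where $C$ depends only on $A,p$ and $q$.
\end{prop}

\begin{proof}
Let $d\mu=K\omega\,dV$. Take $E\subset S'$ with $0<M=\mu(E)<\infty$, and set $g=\one_E\sqrt K$, so that $\norm{g}_{(2)}^2=M$. Let $m=\lceil M\rceil$. Choose $w_1,\dots,w_m\in E$ independently with law $\mu|_E/M$, and put
\[
X_l=\frac{P(\cdot,w_l)}{\sqrt{K(w_l)}},\qquad h=X_1+\dots+X_m.
\]
Then $\norm{X_l}_{(2)}^2\leq A$, and the expectation of $X_l$ is $Pg/M$. By independence, and since $m-1<M$,
\[
\mathbb E\norm{h}_{(2)}^2\leq mA+m(m-1)\frac{\norm{Pg}_{(2)}^2}{M^2}\leq(A+1)m.
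\]
As $Pg=(M/m)\,\mathbb Eh$, Minkowski's inequality and the hypothesis give
\[
\norm{\one_SPg}_{(q)}\leq\frac Mm\,\mathbb E\norm{\one_Sh}_{(q)}\leq C\,\Gamma^{\frac1q-\frac12}Mm^{\frac1q-1}\leq C\,\Gamma^{\frac1q-\frac12}M^{\frac1q},
\]
where the last step uses $m\geq M$. Now apply (I1) to the contraction of $L^2(\mu)$ given by $Uf=K^{-1/2}\one_SP(\one_{S'}K^{1/2}f)$.
\end{proof}

\subsection{Exhaustion}\label{sec-exhaustion}
From now on $\Omega\subset\cx^n$ is a bounded pseudoconvex domain, and $K$ is its Bergman kernel on the diagonal. Recall that $c\leq K\leq C\delta^{-2n}$. Given a plurisubharmonic function $-1\leq\rho<0$ on $\Omega$, put
\[
\Omega_j=\{\rho<-e^{-j}\},\qquad\Sigma_j=\Omega_j\setminus\Omega_{j-1},\qquad\B_j=\B_{\Omega_j},\qquad K_j(w)=K_{\Omega_j}(w,w).
\]
The shells $\Sigma_1,\Sigma_2,\dots$ partition $\Omega$. Part (1) of Corollary~\ref{cor-tails} gives
\begin{equation}\label{eq-approx}
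\norm{(\B_j-\B)\one_{\Omega_i}}_2\leq e^{-(j-i)/2}\quad\text{for }j\geq i.
\end{equation}
Since $\one_{\Sigma_j}\B_{j-1}=0$ and $\B$ is self-adjoint, it follows that
\begin{equation}\label{eq-shells}
\norm{\one_{\Sigma_j}\B\one_{\Sigma_i}}_2\leq e^{(1-\abs{i-j})/2}\quad\text{for all }i,j.
\end{equation}
This is a form of the estimate of \cite{BC}.

\begin{prop}\label{prop-block}
Let $S,S'\subset\Omega_J$ be measurable, let $v$ be plurisubharmonic on $\Omega$, and let $A,L\geq1$. Suppose that
\begin{enumerate}
\item[(i)] $K_J\leq AK$ on $S'$;
\item[(ii)] $Ke^v\leq e^{Ar}$ on $\Omega_{J+r}$, for $r=0,1,2,\dots$;
\item[(iii)] $Ke^v\geq e^{-L}$ on $S$.
\end{enumerate}
Then for $\frac{2n}{n+1}<p<2$ we have $\norm{\one_S\B\one_{S'}}_{p,K}\leq CL^{n(\frac1p-\frac12)}$, where $C$ depends only on $n,p$ and $A$.
\end{prop}

\begin{proof}
Let $U_r=\one_S\B_{J+r}\one_{S'}$. Proposition~\ref{prop-holder} applies to $D=\Omega_{J+r}$ and $H=A^2(\Omega)$, with $v-Ar$ in place of $v$ and $L+Ar$ in place of $L$. Also $K_{J+r}\leq K_J\leq AK$ on $S'$. So Proposition~\ref{prop-sampling}, with $\omega=1$ and $\Gamma=(L+Ar)^n$, shows that
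\begin{equation}\label{eq-ur}
\norm{U_r}_{q,K}\leq C_q(L+Ar)^{n(\frac1q-\frac12)}\quad\text{for every }\frac{2n}{n+1}<q<2.
\end{equation}
By \eqref{eq-approx}, $\norm{U_r-\one_S\B\one_{S'}}_2\leq e^{-r/2}$. Interpolating between $2$ and an exponent $q<p$ in \eqref{eq-ur}, we find
\[
\norm{U_{r+1}-U_r}_{p,K}\leq Ce^{-cr}\big(L+A(r+1)\big)^{n(\frac1p-\frac12)}.
\]
Sum over $r$, and add the bound \eqref{eq-ur} for $U_0$ with $q=p$.
\end{proof}

\section{The unboundedness of the Bergman projection}\label{sec-unbounded}

In this section we prove part (2) of Theorem~\ref{thm-main}. The estimate there says that the self-adjoint operator $\delta^\eps\B\delta^\eps$ is bounded in $\norm{\cdot}_{p,K}$. By duality it suffices to treat $p<\frac{2n}{n+1}$. If $f$ is the indicator function of a relatively compact ball in $\Omega$, then $\norm{\delta^{-\eps}f}_{p,K}$ is finite and $\B f\neq0$. So the following is enough.

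\begin{prop}\label{prop-unbounded}
Let $\Omega$ have $C^2$ boundary, and let $1<p<\frac{2n}{n+1}$. There is an $\eps>0$ such that $\norm{\delta^\eps h}_{p,K}=\infty$ for every nonzero $h\in A^2(\Omega)$.
\end{prop}

\begin{proof}
Define $\eps>0$ by $(n+1)(1-p/2)-p\eps=1$. A boundary point at maximal distance from the origin is strongly pseudoconvex. By H\"ormander's theorem \cite[Theorem~3.5.1]{Hor}, $\delta^{n+1}K$ has a positive limit at this point. So $K\geq c\,\delta^{-n-1}$ on $W\cap\Omega$, for a small ball $W$ centered there. If $\norm{\delta^\eps h}_{p,K}<\infty$, it follows that
\[
\int_{W\cap\Omega}\abs{h}^p\delta^{-1}\,dV<\infty.
\]
Let $\chi_t=\min(1,\max(0,\delta/t-1))$, and let $W_t=W\cap\Omega\cap\{t\leq\delta\leq2t\}$. The volume of $W_t$ is $O(t)$, so by H\"older's inequality
\[
\int_W\abs{\overline\partial(\chi_th)}\,dV\leq C\int_{W_t}\abs{h}\delta^{-1}\,dV\leq C\left(\int_{W_t}\abs{h}^p\delta^{-1}\,dV\right)^{1/p}.
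\]
The right side tends to $0$ with $t$. Hence $\one_\Omega h$ is holomorphic on $W$. It vanishes on the nonempty open set $W\setminus\overline\Omega$, so $h=0$.
\end{proof}

\section{Boundedness of the Bergman projection}\label{sec-bounded}

For $L\geq1$, let $Q_L=\{z\in\Omega:\delta(z)>e^{-L}\}$.

\subsection{The estimate on tame domains}

\begin{prop}\label{prop-tame}
If $\Omega$ is tame and $p$ satisfies \eqref{eq-range}, then
\[
\norm{\one_{Q_L}\B\one_{Q_L}}_{p,K}\leq CL^{n\abs{\frac1p-\frac12}}\quad\text{for all }L\geq1.
\]
\end{prop}

\begin{proof}
The case $p=2$ is trivial, and by duality we may assume $p<2$. We check the hypotheses of Proposition~\ref{prop-block} for $S=S'=Q_L$, with constants independent of $L$.

By \eqref{eq-tame}, both $\abs{\rho}$ and $e^{v_0}$ are at least $c\,\delta^N$. So $Q_{L+1}\subset\Omega_I$ for some positive integer $I\leq CL$. If $w\in Q_L$, the ball of radius $e^{-L}/2$ about $w$ lies in $Q_{L+1}$, whence $K_I(w)\leq e^{CL}K(w)$. Put $J=I+\lceil L\rceil$. Apply \eqref{eq-convex} to $u=\rho$ and the point mass at $w$, with $T=e^{-I}$ and $t=e^{-J}$. We get
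\[
K_J(w)\leq\exp(CLe^{-L})K(w)\leq CK(w),
\]
which is (i).

The upper bound in \eqref{eq-tame} gives $K\leq C\delta^{-2n}\leq C_1(\abs{\rho}e^{v_0})^{-2nN}$. Let $v=2nN(v_0-J)-\log C_1$. Then $Ke^v\leq(e^J\abs{\rho})^{-2nN}\leq e^{2nNr}$ on $\Omega_{J+r}$, which is (ii). On $Q_L$ we have $K\geq c$ and $v\geq-CL$, so (iii) holds with $CL$ in place of $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-criterion}}
Since $K$ is bounded below, $\rho$ is bounded. After changing $c_0$ we may assume $\rho\geq-1$, and use the notation of subsection~\ref{sec-exhaustion}. The logarithm disappears because hypothesis (i) of Proposition~\ref{prop-block} now holds after a bounded number of steps.

\begin{lem}\label{lem-local}
Assume \eqref{eq-df}. There is a positive integer $R$ such that $K_{i+R}\leq e^{2n}K$ on $\Omega_i$ for every $i$.
\end{lem}

\begin{proof}
Fix $w\in\Omega_i$, and let $\{e_\nu\}$ be an orthonormal basis of $A^2(\Omega)$. Set
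\[
y(z)=\frac12\log\frac{K(z)}{K(w)},\qquad\psi(z)=\frac12\log\frac{\sum_\nu\abs{e_\nu(z)-e_\nu(w)}^2}{K(w)}.
\]
Since $z\mapsto(e_\nu(z))$ is a holomorphic map into $\ell^2$, the function $\psi$ is plurisubharmonic, and $\psi(z)\leq\log\abs{z-w}+O(1)$ near $w$. The triangle inequality gives $e^y-1\leq e^\psi\leq e^y+1$.

Choose $Y>2$, depending only on $c_0$ and $N$, with $c_0^{-2}e^{2(Y-2)/N}\geq Y+3$. Let $\rho_1=c_0^{-1}e^{2Y/N}K(w)^{1/N}\rho$. By \eqref{eq-df},
\[
c_0^{-2}e^{2(Y-y)/N}\leq-\rho_1\leq e^{2(Y-y)/N}.
\]
Where $1<y<2$, we have $\psi>0$ and $\rho_1\leq-Y-3$. Where $y<Y+1$, we have $\psi\leq Y+2$. Where $y>Y$, we have $\rho_1\geq-1$. Therefore the three formulas
\[
u=\begin{cases}\psi-Y-3&\text{on }\{y<2\},\\\max(\psi-Y-3,\rho_1)&\text{on }\{1<y<Y+1\},\\\rho_1&\text{on }\{y>Y\}\end{cases}
\]
agree on the overlaps of these open sets. They define a negative plurisubharmonic function on $\Omega$ with a logarithmic pole at $w$.

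On $\{u<-1\}$ we have $y\leq Y$, and so $\abs{\rho}\geq c_0^{-2}e^{-2Y/N}\abs{\rho(w)}$. Thus $\{u<-1\}\subset\Omega_{i+R}$ for an $R$ depending only on $c_0$ and $N$. The lemma follows from part (2) of Corollary~\ref{cor-tails} with $t=1$.
\end{proof}

By \eqref{eq-df}, $K$ is comparable to $e^{Nj}$ on $\Sigma_j$, and $K\leq C_1e^{Nj}$ on $\Omega_j$. Apply Proposition~\ref{prop-block} with
\[
S=\Sigma_j,\qquad S'=\Sigma_i,\qquad J=\max(i,j)+R,\qquad v=-NJ-\log C_1.
\]
Hypothesis (i) holds by Lemma~\ref{lem-local}, (ii) holds for $A\geq N$, and (iii) holds with $L=C(1+\abs{i-j})$. Hence $\norm{\one_{\Sigma_j}\B\one_{\Sigma_i}}_{q,K}\leq C(1+\abs{i-j})$ for $\frac{2n}{n+1}<q<2$.

Let $\frac{2n}{n+1}<p<2$ and $x=\frac2p-1$. For any $\theta\in(nx,1)$, the exponent $q$ defined by $x=\theta(\frac2q-1)$ lies in the above range. Interpolation with \eqref{eq-shells} gives
\[
\norm{\one_{\Sigma_j}\B\one_{\Sigma_i}}_{p,K}\leq C(1+\abs{i-j})\,e^{-(1-\theta)\abs{i-j}/2}.
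\]
Young's inequality for sequences now shows that $\B$ is bounded in $\norm{\cdot}_{p,K}$.

For $f$ supported in $\Sigma_j$, the norm $\norm{f}_{p,K}$ is comparable to $e^{Njx/2}\norm{f}_{L^p}$. So the norm of $\one_{\Sigma_j}\B\one_{\Sigma_i}$ on unweighted $L^p$ is at most
\[
C(1+\abs{i-j})\,e^{-(1-\theta-Nx)\abs{i-j}/2}.
\]
If $x<1/(n+N)$, we can choose $\theta$ with $1-\theta-Nx>0$, and Young's inequality applies again. This proves both assertions for $p<2$. The case $p>2$ follows by duality.\qed

\subsection{Proof of Theorem~\ref{thm-weighted}}
Since $-\log\delta$ is plurisubharmonic, the Hartogs domain
\[
D=\{(z,\zeta)\in\Omega\times\cx:\pi\abs{\zeta}^2<\delta(z)^a\}
\]
is pseudoconvex. Let $H\subset A^2(D)$ consist of the functions independent of $\zeta$. It is isometric to $A^2(\Omega,\delta^a\,dV)$, so its kernel on the diagonal is $K^{(a)}$. The orthogonal projection of $A^2(D)$ onto $H$ is $f\mapsto f(\cdot,0)$. Therefore $K_D(\cdot,(w,0))$ is the kernel function of $\B^a$ at $w$.

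We have $c\leq K^{(a)}\leq C_1\delta^{-2n-a}$. The plurisubharmonic function
\[
v=\left(1+\frac{2n}a\right)\log(\pi\abs{\zeta}^2)-\log C_1
\]
thus satisfies $K^{(a)}e^v\leq1$ on $D$. It also satisfies $K^{(a)}e^v\geq e^{-CL}$ on the set $S=\{(z,\zeta)\in D:z\in Q_L,\ \pi\abs{\zeta}^2\geq\delta(z)^a/2\}$. The fiber of $S$ over $z\in Q_L$ has area $\delta(z)^a/2$. So Proposition~\ref{prop-holder}, with $d=n+1$, gives
\[
\norm{\one_{Q_L}h}_{q,a}\leq C(mL^n)^{\frac1q-\frac12}\norm{h}_{2,a},\qquad\frac{2n}{n+1}<q<2,
\]
for each linear combination $h$ of $m$ kernel functions of $\B^a$.

Now apply Proposition~\ref{prop-sampling} on $\Omega$, with $\omega=\delta^a$, $K=K^{(a)}$, $S=Q_L$ and $S'=\Omega$. For $\frac{2n}{n+1}<p<2$ we obtain $\norm{\one_{Q_L}\B^a}_{p,a}\leq CL^{n(\frac1p-\frac12)}$. The exponent is less than $\frac12$, so summing over $L=1,2,4,\dots$ shows that $\Lambda^{-1/2}\B^a$ is bounded. Hence the self-adjoint operator $\Lambda^{-1/2}\B^a\Lambda^{-1/2}$ is bounded for these $p$, and by duality throughout \eqref{eq-range}.\qed

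\section{Conclusion}\label{sec-conclusion}

\subsection{End of proof of Theorem~\ref{thm-main}}
Only part (1) remains. Take $\rho\geq-1$ as in \eqref{eq-harrington}. Then $\Lambda$ is comparable to $j$ on $\Sigma_j$, and $\Sigma_j\subset Q_{Cj}$. Let $p\neq2$ satisfy \eqref{eq-range}, and put $b=n\abs{\frac1p-\frac12}$. Choose $q$ in the range \eqref{eq-range} so that $p$ lies strictly between $q$ and $2$. Interpolating between Proposition~\ref{prop-tame} for $q$ and \eqref{eq-shells}, we get
\[
\norm{\one_{\Sigma_j}\B\one_{\Sigma_i}}_{p,K}\leq C\max(i,j)^be^{-c\abs{i-j}}\leq Cj^b(1+\abs{i-j})^be^{-c\abs{i-j}}.
\]
Divide by $j^b$ and apply Young's inequality for sequences. This gives \eqref{eq-main}.\qed

\subsection{Proof of Theorem~\ref{thm-complexity}}
We prove the theorem for every tame domain. Write $x=\frac2p-1$. Let $\mathcal R$ be the set of points $(x,y)\in(-1,1)\times\rl$ such that, for every $\eps>0$, the operator $\delta^\eps\B\delta^\eps$ is bounded in the norm $\norm{K^{y/2}f}_{L^p}$. By (I2) and duality, $\mathcal R$ is convex and symmetric about the origin.

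The invariant norms correspond to $y=x$. Split $\Omega$ into $Q_1$ and the sets $Q_l\setminus Q_{l-1}$, $l\geq2$. For $p$ in the range \eqref{eq-range}, Proposition~\ref{prop-tame} gives
\[
\norm{\delta^\eps\B\delta^\eps}_{p,K}\leq C\sum_{l,l'\geq1}e^{-\eps(l+l')}\max(l,l')^{1/2}<\infty.
\]
Therefore
\begin{equation}\label{eq-diagonal}
(s,s)\in\mathcal R\quad\text{for }\abs{s}<1/n.
\end{equation}

We claim that
\begin{equation}\label{eq-axes}
\frac1{\sigma(\Omega)}=\sup\{y:(0,y)\in\mathcal R\},\qquad\frac1{\kappa(\Omega)}=\sup\{x:(x,0)\in\mathcal R\}.
\end{equation}
The first formula restates the definition. Denote the second supremum by $x^*$.

Suppose that $\B:L^p\to L^q$ is bounded for all $q<p$ close to $p$. The mean value inequality gives $\abs{\B f}\leq C\delta^{-2n/q}\norm{\B f}_{L^q}$, and so
\[
\norm{\delta^{2n(\frac1q-\frac1p)}\B f}_{L^p}\leq C\norm{\B f}_{L^q}\leq C\norm{f}_{L^p}.
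\]
Hence $(\frac2p-1,0)\in\mathcal R$. This shows that $x^*\geq1/\kappa(\Omega)$.

Conversely, let $q<r<p$, with $(\frac2r-1,0)\in\mathcal R$. Since a negative power of $\delta$ is integrable, H\"older's inequality shows that for small $\eps$,
\[
\norm{\B f}_{L^q}\leq C\norm{\delta^\eps\B f}_{L^r}\leq C\norm{\delta^{-\eps}f}_{L^r}\leq C\norm{f}_{L^p}.
\]
This gives $1/\kappa(\Omega)\geq x^*$, and proves \eqref{eq-axes}. It also shows that $\kappa(\Omega)<\infty$ if and only if there is a $p>2$ as in the last sentence of the theorem.

Now let $0<s<1/n$. If $y>0$ and $(0,y)\in\mathcal R$, then by \eqref{eq-diagonal} the segment from $(s,s)$ to $(0,-y)$ lies in $\mathcal R$. It meets the horizontal axis at $x=(1/s+1/y)^{-1}$. Hence $\kappa(\Omega)\leq n+\sigma(\Omega)$. If $x>0$ and $(x,0)\in\mathcal R$, the segment from $(s,s)$ to $(-x,0)$ meets the vertical axis at $y=(1/s+1/x)^{-1}$. Hence $\sigma(\Omega)\leq n+\kappa(\Omega)$.\qed

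\subsection{Comments and questions}
By \eqref{eq-diagonal}, the invariant range of a monomial polyhedron, with an arbitrarily small power loss, does not shrink as the complexity grows. The shrinking of the unweighted range is thus caused by the discrepancy between Lebesgue measure and the invariant measure $K\,dV$, and Theorem~\ref{thm-complexity} shows that the same is true on every tame domain.

The logarithm in \eqref{eq-main} enters through the oscillation of $\log K$ in Proposition~\ref{prop-holder}. We have removed it under the hypothesis \eqref{eq-df}, but we do not know whether it can be removed on all smooth pseudoconvex domains. We have also not treated the two endpoints of \eqref{eq-range}.

Finally, Theorem~\ref{thm-complexity} locates the complexity only to within $n$, and its criterion is analytic rather than geometric. It would be interesting to know whether, on a Lipschitz pseudoconvex domain, the finiteness of $\sigma(\Omega)$ implies \eqref{eq-df} up to factors which are $O(\delta^{-\eps})$ for every $\eps>0$.

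\end{document}
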